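\documentclass[letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\MMS}{MMS}
\DeclareMathOperator{\RMMS}{RMMS}
\DeclareMathOperator{\TPS}{TPS}

\title{\bf Computing EFX Allocations with\\ Two Thirds of the Maximin Share}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Envy-freeness up to any good (EFX) and the maximin share (MMS) are two central fairness criteria for indivisible goods. Under additive valuations, there is always a partial allocation that is EFX and gives every agent two thirds of her MMS. The known algorithm for finding one, however, takes pseudo-polynomial time unless EFX is relaxed. We compute such an allocation in strongly polynomial time, with no loss in either guarantee. The main tool is a trimming procedure that replaces a long sequence of small improvements by a single step and never lowers an agent's utility. The same algorithm gives every agent an $n/(2n-1)$ fraction of her truncated proportional share, which is optimal for $n$ agents. For every fixed $\varepsilon>0$, it also yields a polynomial-time algorithm for exact EFX together with a $1-\varepsilon$ fraction of the residual maximin share. This last loss is unavoidable unless $\mathrm{P}=\mathrm{NP}$.
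\end{abstract}

\section{Introduction}

How to divide indivisible goods among people with different preferences is a basic question in economics and computer science \citep{survey}. An heir who receives part of an estate can judge the outcome in two ways. She can compare her bundle with those of the other heirs, or she can compare it with what she feels entitled to, given the size of the estate. A satisfactory division should pass both tests.

The leading criterion of the first kind is \emph{envy-freeness up to any good (EFX)}, under which no agent prefers a proper subset of another agent's bundle to her own \citep{ckmpsw}. It is not known whether all goods can always be allocated in this way when valuations are additive, so it is common to let some goods remain unallocated \citep{cgh,ckms}. EFX alone then says little, since the empty allocation satisfies it. The leading criterion of the second kind supplies the missing guarantee. An agent's \emph{maximin share (MMS)} is the value she can secure by splitting the goods into as many bundles as there are agents and receiving the worst one \citep{budish}. The full MMS cannot always be given to everyone, but two thirds of it can \citep{kpw}.

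The two criteria are compatible. \citet{ckms} gave a pseudo-polynomial-time algorithm for a partial EFX allocation in which every agent obtains half of her MMS. \citet{ar} raised the fraction to $2/3$. Their algorithm runs in pseudo-polynomial time if $2/3$ is weakened to $2/3-\varepsilon$, and in polynomial time if EFX is also weakened to a multiplicative approximation. \citet{feige} extended the existence result to the \emph{residual maximin share (RMMS)}, which is at least two thirds of the MMS for additive valuations, and asked for the complexity of computing a partial EFX allocation that guarantees this share.

These algorithms have a common bottleneck. Suppose that a set of goods has been prepared for an agent who is still waiting for a bundle. An agent who already has a bundle may prefer a proper subset of this set. To preserve EFX, she is given such a subset, her old bundle is released, and a new set has to be prepared. She may gain arbitrarily little from the exchange, and an agent can have exponentially many utility levels. Ignoring small gains bounds the number of exchanges, but it sacrifices exact EFX.

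We show that neither guarantee has to be sacrificed: an allocation that is exactly EFX and gives every agent two thirds of her MMS can be computed in strongly polynomial time, for any number of agents.

\subsection{Our Results}

Let $n$ and $m$ be the numbers of agents and goods. In Section~\ref{sec:algorithm}, we reduce the computation of an EFX allocation that meets given utility targets to a partitioning problem for a single agent (Theorem~\ref{thm:reduction}). The reduction applies to all monotone valuations. Its central idea is that an agent who takes part of a prepared set should keep the \emph{whole} set in reserve, as a container for her bundle. When a new set is offered, the agents redistribute all containers among themselves by trimming goods from them, and each agent can fall back on her previous bundle. In polynomial time, this leaves a container that is untouched and that no longer tempts anyone (Lemma~\ref{lem:trim}). Either this container can be given to a waiting agent, or it is an old bundle whose place has been taken by a prepared set. We can therefore count containers instead of gains in utility.

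Keeping containers in reserve uses up goods. In Section~\ref{sec:mms}, we show that a waiting agent can afford this while aiming for two thirds of her MMS. We also avoid computing the MMS, which is NP-hard, by working with a relaxation of maximin partitions. The outcome is our main result, an $O(nm^3)$-time algorithm for EFX together with two thirds of the MMS (Theorem~\ref{thm:mms}).

In Section~\ref{sec:shares}, we consider two other benchmarks. Within the same time bound, every agent can also receive an $n/(2n-1)$ fraction of her truncated proportional share (TPS), which is the best possible fraction even without EFX (Theorem~\ref{thm:tps}). For the RMMS, we obtain a polynomial-time approximation scheme that keeps EFX exact (Theorem~\ref{thm:rmms}). Since achieving the full RMMS is NP-hard, this determines the fractions of the RMMS that can be combined with EFX in polynomial time.

Table~\ref{tab:results} compares these results with earlier work. All our allocations are partial, and we do not bound the number or the value of the unallocated goods.

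\begin{table}[t]
\caption{Partial allocations with simultaneous guarantees for additive valuations and any number of agents. Here, $\varepsilon$ and $\delta$ are arbitrary positive constants.}
\label{tab:results}
\begin{center}
\small
\begin{tabular}{@{}llll@{}}
\toprule
Envy & Share & Running time & Reference \\
\midrule
EFX & $\frac12\MMS$ & Pseudo-polynomial & \citet{ckms} \\[2pt]
EFX & $(\frac23-\varepsilon)\MMS$ & Pseudo-polynomial & \citet{ar} \\[2pt]
$(1-\delta)$-EFX & $(\frac23-\varepsilon)\MMS$ & Polynomial & \citet{ar} \\[2pt]
EFX & $\RMMS$ & NP-hard & \citet{feige} \\
\midrule
EFX & $\frac23\MMS$ & Strongly polynomial & Theorem~\ref{thm:mms} \\[2pt]
EFX & $\max\{\frac23\MMS,\frac{n}{2n-1}\TPS\}$ & Strongly polynomial & Theorem~\ref{thm:tps} \\[2pt]
EFX & $(1-\varepsilon)\RMMS$ & Polynomial & Theorem~\ref{thm:rmms} \\
\bottomrule
\end{tabular}
\end{center}
\end{table}

\subsection{Related Work}

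The outer loop of our algorithm is the lone-divider method, in which one agent proposes bundles and some of them are assigned by an envy-free matching \citep{kpw,amns,ahsh}. \citet{ar} made this method compatible with EFX by shrinking the proposed bundles to minimal ones, building on the minimal envied subsets of \citet{ckms}. We use their shrinking step and the invariants of their algorithm; see also \citet{feige} and \citet{afmmr}. Our trimming procedure descends from that of \citet{cgh}, who repeatedly remove goods from fixed bundles until an EFX assignment appears. Their procedure may leave an agent much worse off than before. We add a fallback rule that prevents this, and we combine the two methods through containers.

Without envy constraints, two thirds of the MMS can be guaranteed in polynomial time \citep{bk,gmt}, and the best published existence guarantee is $7/9$ \citep{hz}. Section~\ref{sec:mms} uses two standard tools from this literature: bag filling \citep{ghodsi} and the classification of goods at one third and two thirds of the share \citep{gmt}. The TPS and the bound $n/(2n-1)$ are due to \citet{bef}.

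A complete EFX allocation, when one exists, guarantees $4/7$ of the MMS but may fail to guarantee $3/5$ of it \citep{abm}. \citet{amn} combined $4/7$ of the MMS with envy-freeness up to one good in polynomial time. For two agents, \citet{bf} combined EFX with a $1-\varepsilon$ fraction of the MMS in polynomial time. Recent work on simultaneous share-based and envy-based guarantees also addresses ordinal shares \citep{akramireichert}, submodular valuations \citep{ff}, and polynomial running times \citep{aam}; our proofs do not rely on it. We are not aware of an earlier polynomial-time algorithm that achieves exact EFX and two thirds of the MMS for any number of agents.

\section{Preliminaries}
\label{sec:prelim}

There is a set $N$ of $n$ agents and a set $M$ of $m$ goods. Agent $i$ has a valuation $v_i\colon 2^M\to\mathbb{R}_{\ge0}$ with $v_i(\varnothing)=0$, and we write $v_i(g)$ for $v_i(\{g\})$. In Section~\ref{sec:algorithm}, we only assume that valuations are \emph{monotone}: $v_i(S)\le v_i(T)$ whenever $S\subseteq T$. Elsewhere they are \emph{additive}, so that $v_i(S)=\sum_{g\in S}v_i(g)$, and are given by rational numbers. An \emph{allocation} to a set $W\subseteq N$ is a tuple $(X_j)_{j\in W}$ of pairwise disjoint bundles, which need not cover $M$. Unless stated otherwise, $W=N$.

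\begin{definition}[EFX]
Agent $i$ \emph{strongly envies} a set $S$ if $v_i(Y)>v_i(X_i)$ for some $Y\subsetneq S$. An allocation to $W$ is \emph{EFX} if no agent in $W$ strongly envies the bundle of another agent in $W$.
\end{definition}

This is the strong form of EFX, in which the removed good may have value zero.

\begin{definition}[Shares]
Let $v_i$ be additive.
\begin{itemize}
\item $\MMS_i$ is the largest $t$ such that $M$ can be partitioned into $n$ sets of value at least $t$.
\item $\RMMS_i$ is the largest $t$ such that, for every $0\le k<n$, after the removal of any $k$ disjoint sets of value less than $t$, the remaining goods can be partitioned into $n-k$ sets of value at least $t$.
\item $\TPS_i$ is the largest $t$ such that $\sum_{g\in M}\min\{v_i(g),t\}\ge nt$.
\end{itemize}
\end{definition}

Taking $k=0$ shows that $\RMMS_i\le\MMS_i$. A set of value at least $t$ still has value at least $t$ after each good is capped at $t$, so $\MMS_i\le\TPS_i$. If agent $i$ values fewer than $n$ goods positively, all three shares are zero; otherwise, $\MMS_i>0$.

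Running times count arithmetic operations and comparisons. We call an algorithm \emph{strongly polynomial} if this count is polynomial in $n$ and $m$ and its intermediate numbers have polynomial bit length. We need the following known fact about envy-free matchings \citep{ahsh}, whose short proof we include.

\begin{lemma}
\label{lem:matching}
Consider a bipartite graph with sides $U$ and $F$, where $|U|=|F|\ge1$ and every vertex of $F$ has a neighbor. In $O(|U|^3)$ time, one can find a nonempty matching in which no unmatched vertex of $U$ is adjacent to a matched vertex of $F$.
\end{lemma}

\begin{proof}
Compute a maximum matching, and return it if it covers $U$. Otherwise, let $U_0$ consist of the unmatched vertices of $U$ and all vertices of $U$ reachable from them by alternating paths. Let $F_0$ be the neighborhood of $U_0$. As there is no augmenting path, every vertex of $F_0$ is matched to a vertex of $U_0$, so $|F_0|<|U_0|\le|F|$. Any vertex of $F\setminus F_0$ has a neighbor in $U\setminus U_0$, which is therefore nonempty. Every vertex of $U\setminus U_0$ is matched to a vertex outside $F_0$, and these edges form the required matching.
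\end{proof}

\section{Computing EFX Allocations}
\label{sec:algorithm}

Fix a \emph{target} $\tau_i\ge0$ for each agent $i$, and call a set $S$ \emph{acceptable} to $i$ if $v_i(S)\ge\tau_i$. In the lone-divider method, an agent must be able to form $n-k$ acceptable sets after any $k$ unacceptable sets have been removed. We ask for more: some of the removed sets may be ones that she proposed earlier. Labels record which of her proposals she can afford to set aside together. Proposals with few goods need no label.

\begin{definition}[Divider]
\label{def:divider}
Let $c$ be a positive integer. A \emph{$c$-divider} for agent $i$ consists of a finite set of \emph{slots}, a notion of which sets \emph{fit} each slot, and a procedure. Every subset of a set that fits a slot must also fit this slot. A set may be \emph{labeled} with a slot only if it fits the slot.
\begin{itemize}
\item The input of the procedure consists of $k<n$ pairwise disjoint sets, with no label used twice. Each set is either labeled or unacceptable to $i$.
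\item The output consists of $n-k$ pairwise disjoint sets that are acceptable to $i$ and disjoint from the input sets. Each is either labeled or contains at most $c$ goods, and no label is used twice among the input and output sets together.
\end{itemize}
\end{definition}

\begin{theorem}
\label{thm:reduction}
Suppose that the valuations are monotone and that every agent $i$ with $\tau_i>0$ has a $c$-divider. Then an EFX allocation with $v_i(X_i)\ge\tau_i$ for all $i\in N$ can be computed in at most $n^2+nm^{c-1}$ rounds. Each round uses one call to a divider and $O(m^2)$ value queries and other operations. The remaining work takes $O(n^4)$ time.
\end{theorem}

If all targets are zero, the empty allocation suffices. Otherwise, a divider with $k=0$ produces $n$ disjoint nonempty sets, so we may assume that $m\ge n$.

\subsection{The Algorithm}

We begin with the trimming procedure, Algorithm~\ref{alg:trim}. It receives an EFX allocation $(X_j)_{j\in W}$ and a list of at most $n$ pairwise disjoint sets, called \emph{containers}. Each agent $j\in W$ has her own container $Z_j\supseteq X_j$ in this list, and the list may include further containers. Different entries of the list count as different containers, even if they are empty.

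The procedure maintains a \emph{content} $Y(Z)\subseteq Z$ for each container $Z$. Initially, nobody holds a container. An agent without one looks for the best set that can be obtained by deleting one good from the content of an open container. If this set is strictly better than her old bundle, she takes it and evicts the current holder. Otherwise, she \emph{falls back}: she restores her old bundle in her old container and closes this container permanently.

\begin{algorithm}[t]
\caption{Trimming with fallback}
\label{alg:trim}
\begin{algorithmic}[1]
\State every container $Z$ is open, has no holder, and has content $Y(Z)\gets Z$
\While{some agent $j\in W$ holds no container}
  \If{$v_j(Y(Z)\setminus\{g\})>v_j(X_j)$ for some open $Z$ and some $g\in Y(Z)$}
    \State choose such a pair $(Z,g)$ that maximizes $v_j(Y(Z)\setminus\{g\})$
    \State $Y(Z)\gets Y(Z)\setminus\{g\}$ \Comment{trim}
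  \Else
    \State $Z\gets Z_j$, $Y(Z)\gets X_j$, and close $Z$ \Comment{fall back}
  \EndIf
  \State make $j$ the holder of $Z$, evicting its previous holder, if any
\EndWhile
\State \Return for each $j\in W$, the container $Z_j'$ that she holds and the bundle $X_j':=Y(Z_j')$
\end{algorithmic}
\end{algorithm}

The main procedure, Algorithm~\ref{alg:main}, maintains a set $U$ of \emph{waiting} agents and the set $W=N\setminus U$ of \emph{served} agents. With respect to the current set $U$, we call a set
\begin{itemize}
\item \emph{plain} if it is acceptable to no waiting agent, and
\item \emph{critical} if it is acceptable to some waiting agent but all its proper subsets are plain.
\end{itemize}
The algorithm works in \emph{phases}, each of which serves at least one more agent. During a phase, one waiting agent $i$ acts as the divider, and all labels refer to her slots. In each \emph{round} of the phase, she proposes $|U|$ sets outside the containers of the served agents. These sets are shrunk to critical sets and become containers, after which the served agents run Algorithm~\ref{alg:trim}. The containers that nobody holds afterwards are \emph{free}. If none of them is plain, the phase ends with a matching.

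Goods trimmed from a labeled container remain part of that container. They belong to no bundle, but they are available again in the next run of Algorithm~\ref{alg:trim}.

\begin{algorithm}[t]
\caption{Computing an EFX allocation that meets the targets}
\label{alg:main}
\begin{algorithmic}[1]
\State $X_j\gets\varnothing$ for all $j\in N$, $U\gets\{j:\tau_j>0\}$, and $W\gets N\setminus U$
\While{$U\ne\varnothing$} \Comment{a phase}
  \State choose $i\in U$, and set $Z_j\gets X_j$, without a label, for all $j\in W$ \label{line:start}
  \Repeat \Comment{a round}
    \State call the divider of $i$ on $(Z_j)_{j\in W}$ to obtain $|U|$ new sets \label{line:divide}
    \State shrink each new set to a critical subset, keeping its label if it has one \label{line:shrink}
    \State run Algorithm~\ref{alg:trim} on $(X_j)_{j\in W}$, with the sets $Z_j$ and the new sets as containers
    \State $(X_j,Z_j)\gets(X_j',Z_j')$ for all $j\in W$, and let $F$ be the list of free containers
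    \For{each $j\in W$ whose container is a new set without a label}
      \State $Z_j\gets X_j$ \label{line:short}
    \EndFor
  \Until{no container in $F$ is plain}
  \State match agents in $U$ to acceptable containers in $F$ using Lemma~\ref{lem:matching} \label{line:match}
  \State give each matched agent her container as her bundle, and move her from $U$ to $W$
\EndWhile
\State \Return $(X_j)_{j\in N}$
\end{algorithmic}
\end{algorithm}

\subsection{Correctness}

The key property of Algorithm~\ref{alg:trim} is that a container never loses its last holder. Consequently, a container that ends up free has not been trimmed at all, and every agent has considered its proper subsets and declined them.

\begin{lemma}
\label{lem:trim}
Algorithm~\ref{alg:trim} stops after at most $m+|W|$ steps. The containers $Z_j'$ are distinct, $X_j'\subseteq Z_j'$ for all $j\in W$, and the following statements hold.
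\begin{enumerate}
\item[(a)] For each $j\in W$, either $(X_j',Z_j')=(X_j,Z_j)$, or $X_j'\subsetneq Z_j'$ and $v_j(X_j')>v_j(X_j)$.
\item[(b)] The allocation $(X_j')_{j\in W}$ is EFX.
\item[(c)] Under this allocation, no agent in $W$ strongly envies a free container.
\end{enumerate}
\end{lemma}

\begin{proof}
Only agent $j$ can close $Z_j$. Once she does so, no further step selects this container, so she holds it until the end. Hence there are at most $|W|$ fallback steps. Every other step deletes a good from the content of an open container, and a content never grows while its container is open. There are therefore at most $m$ such steps.

Each container has at most one holder, and every step that selects a container changes its holder. Thus $X_j'$ is the content that agent $j$ obtained in her last step. This proves (a).

Fix $j\in W$, and consider the moment just before her last step. Whether she trims or falls back,
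\begin{equation}
\label{eq:best}
v_j(X_j')\ \ge\ v_j(Y(Z)\setminus\{g\})\qquad\text{for every open $Z$ and every $g\in Y(Z)$.}
\end{equation}
A container that is open at the end was also open at that moment, and its content has not grown since. Every proper subset of its final content is therefore contained in one of the sets $Y(Z)\setminus\{g\}$ in~\eqref{eq:best}. By monotonicity, $j$ does not strongly envy this final content. A container closed by an agent $\ell\ne j$ has final content $X_\ell$. Agent $j$ does not strongly envy it either, because the input allocation is EFX and $v_j(X_j')\ge v_j(X_j)$. This proves (b).

Finally, a container has a holder at all times after it is first selected. A free container $Z$ was thus never selected, so it is open and its final content is $Z$ itself. The previous paragraph now gives (c).
\end{proof}

\begin{lemma}
\label{lem:invariants}
All steps of Algorithm~\ref{alg:main} are well defined, and each phase that ends serves at least one new agent. Conditions (i)--(iii) below hold at the beginning and at the end of every round. Conditions (i) and (ii) also hold between phases.
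\begin{enumerate}
\item[(i)] The allocation $(X_j)_{j\in W}$ is EFX, and $v_j(X_j)\ge\tau_j$ for all $j\in W$.
\item[(ii)] The bundle $X_j$ is plain for all $j\in W$.
\item[(iii)] The containers $Z_j\supseteq X_j$ for $j\in W$ are pairwise disjoint. Each is either plain and unlabeled, or critical and labeled, and no label is used twice.
\end{enumerate}
\end{lemma}

\begin{proof}
Initially, the served agents have target zero and empty bundles, while all waiting agents have positive targets. Hence (i) and (ii) hold. At the start of a phase, line~\ref{line:start} and (ii) establish (iii).

Consider a round that starts with (i)--(iii). Since $i$ is waiting, plain containers are unacceptable to her, so the input in line~\ref{line:divide} is valid. The divider returns $n-|W|=|U|$ sets. Each is acceptable to $i$ and hence has a critical subset, which still fits the slot of its label, if there is one. Algorithm~\ref{alg:trim} therefore runs on $n$ pairwise disjoint containers, each of which is plain or critical.

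Parts (a) and (b) of Lemma~\ref{lem:trim} show that (i) is preserved. By part (a), a bundle that changes becomes a proper subset of a container. Such a subset is plain, so (ii) is preserved. The only containers that violate (iii) are the new sets without a label. If an agent holds one of them, line~\ref{line:short} replaces it by her bundle, which is plain. Thus (iii) is preserved as well.

Now suppose that the phase ends. There are $n-|W|=|U|$ free containers, all of them critical, so Lemma~\ref{lem:matching} applies and yields a nonempty matching. Each matched agent receives an acceptable bundle that is disjoint from all other bundles. She does not envy any previously served agent, by (ii). She does not strongly envy any other matched agent, because that agent's bundle is critical. By Lemma~\ref{lem:trim}(c), no previously served agent strongly envies a matched agent. This proves (i) for the new set $W$. Lastly, the matched containers are unacceptable to every agent who remains in $U$, and the older bundles remain plain when $U$ shrinks. This proves (ii).
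\end{proof}

\subsection{Bounding the Number of Rounds}

A round that does not end its phase discards a plain container. We show that few plain containers are ever created.

\begin{lemma}
\label{lem:rounds}
Algorithm~\ref{alg:main} performs at most $n^2+nm^{c-1}$ rounds.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:invariants}, there are at most $n$ phases, so at most $n$ rounds end a phase. In every other round, some plain container is free and is not carried over to the next round. The set $U$ is fixed during a phase, and Algorithm~\ref{alg:trim} changes only the contents and holders of containers. Hence plain containers arise only in lines~\ref{line:start} and~\ref{line:short}.

Line~\ref{line:start} creates at most $n(n-1)$ containers in total. Suppose that line~\ref{line:short} is executed for agent $j$. She then holds a new set without a label, which has at most $c$ goods. This is not the container with which she started the round. By Lemma~\ref{lem:trim}(a), her utility has strictly increased, and her bundle is a nonempty set of at most $c-1$ goods. Since her utility never decreases, this cannot happen twice with the same bundle. There are at most $m^{c-1}$ such bundles, so line~\ref{line:short} is executed at most $nm^{c-1}$ times. The total number of rounds is at most $n+n(n-1)+nm^{c-1}$.
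\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
The algorithm terminates by Lemma~\ref{lem:rounds}. At that point $W=N$, so its output has the required properties by Lemma~\ref{lem:invariants}(i).

To implement line~\ref{line:shrink}, scan each new set once, and delete a good whenever the rest is still acceptable to some waiting agent. By monotonicity, a good that cannot be deleted when it is scanned cannot be deleted later, so the result is critical. This takes $O(nm)$ queries. Algorithm~\ref{alg:trim} has at most $m+n$ steps, each of which takes $O(m+n)$ queries and operations. Since $m\ge n$, a round costs $O(m^2)$ apart from the call to the divider. Line~\ref{line:match} is executed at most $n$ times and takes $O(n^3)$ time on each occasion.
\end{proof}

For additive valuations, these bounds also hold for the number of arithmetic operations. Indeed, once the value of a set is known, its value after the deletion of one good is obtained by a single subtraction.

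\section{The Maximin Share}
\label{sec:mms}

We now prove our main result.

\begin{theorem}
\label{thm:mms}
For additive valuations, an EFX allocation with $v_i(X_i)\ge\frac23\MMS_i$ for all $i\in N$ can be computed in $O(nm^3)$ time. The algorithm is strongly polynomial.
\end{theorem}

In view of Theorem~\ref{thm:reduction}, our task is to construct a $2$-divider for a target of at least $\frac23\MMS_i$. Fix an agent with $\MMS_i>0$, and write $v$ for her valuation.

\subsection{Relaxing Maximin Partitions}

We replace a maximin partition by a coarser description, in which only the total value of the small goods matters.

\begin{definition}[Plan]
\label{def:plan}
A \emph{plan at level} $\mu>0$ consists of a partition of $M$ into sets $H$, $Q$, and $L$ of \emph{large}, \emph{medium}, and \emph{small} goods, a set $T\subseteq Q$ of \emph{anchors}, and an integer $z$ with $0\le z\le n$. Large goods must have value at least $2\mu/3$, medium goods must have value in $[\mu/3,2\mu/3]$, and small goods must have value at most $\mu/3$. Moreover, we require
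\begin{align}
|H|+|T|+z+\big\lfloor|Q\setminus T|/2\big\rfloor&\ \ge\ n, \label{eq:count}\\
v(L)&\ \ge\ z\mu+\sum_{g\in T}\big(\mu-v(g)\big). \label{eq:mass}
\end{align}
\end{definition}

The four terms in~\eqref{eq:count} correspond to four kinds of bundle: a large good, an anchor with small goods, small goods alone, and two medium goods.

\begin{lemma}
\label{lem:plan}
A plan at some level $\mu\ge\MMS_i$ can be computed in $O(m^3)$ time.
\end{lemma}

\begin{proof}
We first show that a plan at level $\mu=\MMS_i$ exists. Let $H$ consist of the goods of value at least $2\mu/3$, let $L$ consist of the goods of value less than $\mu/3$, and let $Q$ consist of the rest. Take a partition of $M$ into $n$ parts of value at least $\mu$. Among the parts without a large good, let $z$ be the number of parts without a medium good, and let $T$ contain the medium good of each part that has exactly one. Adding up the small goods in these parts gives~\eqref{eq:mass}. Every other part contains a large good or two goods of $Q\setminus T$, which gives~\eqref{eq:count}.

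Sort the goods by nonincreasing value. The conditions remain valid if we replace $T$ by the first $|T|$ goods of $Q$, and $z$ by the least nonnegative integer satisfying~\eqref{eq:count}. Hence some plan at level $\MMS_i$ has this least value of $z$ and has $H$, $T$, $Q\setminus T$, and $L$ as consecutive segments of the sorted order.

There are $O(m^3)$ choices of these segments. For each choice, the remaining conditions amount to a constant number of weak linear inequalities in $\mu$, whose coefficients are available from prefix sums. They bound $\mu$ from above, because either $H\cup Q\ne\varnothing$ or $z=n$. We can thus find the largest feasible $\mu$ for each choice, if there is one, in constant time. We return the plan with the largest level.
\end{proof}

\subsection{The Divider}

\begin{lemma}
\label{lem:divider}
Given a plan at level $\mu$, there is a $2$-divider for the target $2\mu/3$ whose procedure runs in $O(m+n)$ time.
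\end{lemma}

The idea is to give each bundle that needs small goods a slot with a budget for them. A labeled set stays within its budget, so it costs only its own slot. An unacceptable set may instead take small goods that were meant for other slots. We make up for this by abandoning some slots and pairing their anchors.

\begin{proof}
Scale the values so that $\mu=3$. The target is then $2$. Large goods have value at least $2$, medium goods have value in $[1,2]$, and small goods have value at most $1$.

For each $g\in T$, create a slot $\sigma$ with anchor $g$ and \emph{budget} $b(\sigma):=3-v(g)\ge1$. Create $z$ further slots with no anchor and with budget $3$. By~\eqref{eq:mass}, the budgets add up to at most $v(L)$. A set $S$ \emph{fits} a slot $\sigma$ if $v(S\cap L)\le b(\sigma)$ and $S$ contains no good of $H\cup Q$, except possibly the anchor of $\sigma$. This property is inherited by subsets.

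\smallskip\noindent\emph{The goods that remain.}
Consider an input with $k$ sets, of which $k_0$ are labeled. An unlabeled input set has value less than $2$, so it contains no large good and at most one medium good. We say that it has
\begin{itemize}
\item \emph{type 1} if it contains the anchor of a slot that is not the label of an input set;
\item \emph{type 2} if it contains a good of $Q\setminus T$;
\item \emph{type 3} otherwise.
\end{itemize}
Let $k_1$, $k_2$, and $k_3$ be the numbers of sets of these types, so that $k=k_0+k_1+k_2+k_3$. Call a slot \emph{used} if it is the label of an input set or its anchor lies in a set of type~1. There are $k_0+k_1$ used slots. The goods outside the input sets include all large goods, the anchors of all unused slots, and $|Q\setminus T|-k_2$ goods of $Q\setminus T$.

The small goods in a labeled set or a set of type~1 are worth at most the budget of the corresponding used slot. Those in a set of type~2 are worth less than $1$, and those in a set of type~3 are worth less than $2$. Hence the small goods outside the input sets have total value at least
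\begin{equation}
\label{eq:left}
\sum_{\sigma\text{ unused}}b(\sigma)-d,\qquad\text{where } d:=k_2+2k_3.
\end{equation}

\smallskip\noindent\emph{Forming the sets.}
We \emph{abandon} $\alpha$ unused slots with an anchor and $\beta$ unused slots without one, choosing an inclusion-maximal collection subject to $\alpha+2\beta\le d$. The other unused slots are \emph{kept}.

Suppose that some slot is kept. Maximality then implies $\alpha+2\beta\ge d-1$. The abandoned budgets add up to at least $\alpha+3\beta\ge d-1$, so the quantity in~\eqref{eq:left} is at least $\sum_{\sigma\text{ kept}}b(\sigma)-1$. We fill the kept slots one at a time. For a slot $\sigma$, start with its anchor, or with the empty set if it has none, and add remaining small goods until the value is at least $2$. The starting value is $3-b(\sigma)$, so the small goods needed are worth $b(\sigma)-1$. The last good added is worth at most $1$, so the small goods spent are worth at most $b(\sigma)$. Since every earlier slot also stayed within its budget, small goods of value at least $b(\sigma)-1$ are available when we reach $\sigma$. Thus the filling succeeds and yields an acceptable set that fits $\sigma$. We label this set with $\sigma$.

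In addition, we form unlabeled sets. Each large good becomes a singleton. The remaining goods of $Q\setminus T$ and the $\alpha$ anchors of abandoned slots are grouped into pairs, with at most one good left over. These sets are acceptable and contain at most two goods each.

\smallskip\noindent\emph{Counting the sets.}
Using $\lfloor x+y\rfloor\ge\lfloor x\rfloor+\lfloor y\rfloor$ and~\eqref{eq:count}, we find that the number of sets formed is
\begin{align*}
&|H|+\big(|T|+z-k_0-k_1-\alpha-\beta\big)+\left\lfloor\frac{|Q\setminus T|-k_2+\alpha}{2}\right\rfloor\\
&\qquad\ge\ n-k_0-k_1+\left\lfloor\frac{-k_2-\alpha-2\beta}{2}\right\rfloor
\ \ge\ n-k_0-k_1-k_2-k_3\ =\ n-k,
\end{align*}
where the second inequality follows from $\alpha+2\beta\le k_2+2k_3$. We output any $n-k$ of these sets. Their labels are distinct unused slots, as Definition~\ref{def:divider} requires. The procedure examines each good and each slot a constant number of times.
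\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mms}]
If $m<n$, return the empty allocation. Otherwise, set $\tau_i:=0$ for each agent who values fewer than $n$ goods positively. For every other agent, compute a plan at a level $\mu_i\ge\MMS_i$ by Lemma~\ref{lem:plan}, and set $\tau_i:=2\mu_i/3$. This takes $O(nm^3)$ time in total.

Now apply Theorem~\ref{thm:reduction} with the $2$-dividers of Lemma~\ref{lem:divider}. There are at most $n^2+nm$ rounds, each taking $O(m^2)$ time, and the remaining work takes $O(n^4)$ time. Since $n\le m$, the total is $O(nm^3)$. Each level $\mu_i$ is a sum of input values multiplied by a ratio of integers of size $O(m)$. All other numbers are sums of input values and such levels with small rational coefficients, so they have polynomial bit length.
\end{proof}

\section{Other Shares}
\label{sec:shares}

Theorem~\ref{thm:reduction} allows each agent to use her own divider. We give two further constructions.

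\subsection{The Truncated Proportional Share}

\begin{theorem}
\label{thm:tps}
For additive valuations, an EFX allocation with
\[
v_i(X_i)\ \ge\ \max\left\{\frac23\MMS_i,\ \frac{n}{2n-1}\TPS_i\right\}\qquad\text{for all } i\in N
\]
can be computed in $O(nm^3)$ time. The algorithm is strongly polynomial.
\end{theorem}

The fraction $n/(2n-1)$ cannot be increased \citep{bef}. If there are $2n-1$ goods of value $1$ to everyone, then each TPS is $(2n-1)/n$, and some agent receives at most one good.

\begin{proof}
Fix an agent $i$ who values at least $n$ goods positively. Let $r_j$ be her value for all goods except her $j$ favorite ones. For every $t\ge0$, we have $\sum_g\min\{v_i(g),t\}=\min_{0\le j\le m}(jt+r_j)$. Hence $\TPS_i=\min_{0\le j<n}r_j/(n-j)$, which can be computed by sorting.

Let $t:=\TPS_i$ and $\tau:=nt/(2n-1)$, and let $w$ be the additive function with $w(g):=\min\{v_i(g),t\}$. Then $w(M)\ge(2n-1)\tau$, and $w(g)\le t\le2\tau$ for every good $g$. We construct a divider for the target $\tau$ with $n$ slots, where a set $S$ fits any slot if and only if $w(S)\le2\tau$.

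Every input set $S$ satisfies $w(S)\le2\tau$, whether it is labeled or unacceptable. After $k$ input sets are removed, the remaining goods therefore have $w$-value at least $(2(n-k)-1)\tau$. From any set of $w$-value at least $\tau$, we can extract a subset $S$ with $\tau\le w(S)\le2\tau$. If some good has $w$-value at least $\tau$, we take it alone; otherwise, we add goods until the total first reaches $\tau$. This extraction can be performed $n-k$ times. The resulting sets are acceptable because $v_i\ge w$, and we label them with distinct unused slots.

This is a $2$-divider that runs in linear time. We let each agent use either this divider or that of Lemma~\ref{lem:divider}, whichever has the larger target, and proceed as in the proof of Theorem~\ref{thm:mms}.
\end{proof}

Applying this divider to inputs without labels shows that $\RMMS_i\ge\frac{n}{2n-1}\TPS_i$. In particular,
\begin{equation}
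\label{eq:sandwich}
\tfrac12\TPS_i\ \le\ \RMMS_i\ \le\ \TPS_i.
\end{equation}

\subsection{The Residual Maximin Share}

For two agents, the RMMS equals the MMS. If their valuations are identical, an allocation that gives both of them this share decides the \textsc{Partition} problem, so computing one is NP-hard \citep{feige}. Every smaller constant fraction is tractable, even together with exact EFX.

\begin{theorem}
\label{thm:rmms}
For additive valuations and every fixed $\varepsilon\in(0,1)$, an EFX allocation with $v_i(X_i)\ge(1-\varepsilon)\RMMS_i$ for all $i\in N$ can be computed in polynomial time.
\end{theorem}

We use the approximation scheme of \citet{woeginger}. For every fixed $\delta>0$, given nonnegative numbers and an integer $r$, it partitions the numbers into $r$ parts in polynomial time so that the smallest sum is at least $1-\delta$ times the best possible.

\begin{proof}
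Let $c:=\lceil2/\varepsilon\rceil$ and $\gamma:=1-1/c$. We maintain an estimate $t_i$ of $\RMMS_i$ for each agent, initially $t_i:=\TPS_i$, and use the target $\tau_i:=\gamma t_i$. An agent with $t_i>0$ has $n$ slots, and a set $S$ fits any of them if and only if $v_i(S)<t_i$.

Given $k$ input sets, her procedure applies the approximation scheme with $\delta=1/c$ to split the remaining goods into $n-k$ parts. It \emph{fails} if some part has value less than $\tau_i$. Otherwise, it shrinks each part to an inclusion-minimal set $S$ that is acceptable to $i$. Suppose that $|S|>c$, and let $g$ be a least valuable good of $S$. Then
\[
\gamma\, v_i(S)\ \le\ \left(1-\frac1{|S|}\right)v_i(S)\ \le\ v_i(S\setminus\{g\})\ <\ \gamma t_i,
\]
so $S$ fits every slot. The procedure labels all such sets with distinct unused slots. Whenever it does not fail, it therefore behaves as a $c$-divider.

Every input set has value less than $t_i$. If $t_i\le\RMMS_i$, then the remaining goods can be split into $n-k$ parts of value at least $\RMMS_i\ge t_i$, so the procedure does not fail. Hence a failure implies $t_i>\RMMS_i$.

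We run Algorithm~\ref{alg:main} with these procedures. When the procedure of agent $i$ fails, we replace $t_i$ by $\gamma t_i$ and restart from the beginning. Since $\gamma^c<1/2$, it follows from~\eqref{eq:sandwich} that each agent fails at most $c$ times. There are thus at most $nc+1$ runs. The proofs of Lemmas~\ref{lem:invariants} and~\ref{lem:rounds} apply to each run up to its failure, so each run has $O(n^2+nm^{c-1})$ rounds, and the total time is polynomial.

The last run returns an EFX allocation that meets all targets. Initially $t_i\ge\RMMS_i$, and $t_i$ is lowered only when it exceeds $\RMMS_i$, so $t_i\ge\gamma\RMMS_i$ at all times. We conclude that
\[
v_i(X_i)\ \ge\ \gamma^2\RMMS_i\ \ge\ (1-2/c)\RMMS_i\ \ge\ (1-\varepsilon)\RMMS_i.\qedhere
\]
\end{proof}

\section{Conclusion}

We have shown that exact EFX and two thirds of the maximin share can be achieved together in strongly polynomial time. This makes the existence theorem of \citet{ar} fully efficient. The same method attains the optimal fraction of the truncated proportional share and, in polynomial time, every constant fraction below one of the residual maximin share.

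Two questions stand out. First, a divider can only support targets up to the RMMS, so a polynomial-time algorithm for EFX with a larger share would need a different outer loop. Second, the algorithm of \citet{ckms} leaves fewer than $n$ goods unallocated and ensures that no agent envies the set of these goods. Our algorithm does not provide these guarantees, since it relies on goods held in reserve. It remains open whether they can be combined with exact EFX in polynomial time.

\end{document}
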